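\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathbf{r}}

\begin{document}
\title{A square root bound for almost PI algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Shalev proved that an associative algebra is PI if a non-zero polynomial of degree $d$ vanishes on a set of tuples of finite codimension $c$. We show that such an algebra satisfies an explicit identity of degree $O_d(\sqrt c)$, and that this order of magnitude is optimal for each $d$. We also obtain an identity of degree $O(cd^5)$. Both bounds hold in every characteristic and are independent of the number of variables. An analogue for probabilistic identities of finite algebras follows.
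\end{abstract}

\maketitle

A law which holds often enough tends to force a law which holds always. The model result is due to P.~M.~Neumann \cite{N}: a finite group in which a fixed positive proportion of pairs commute is bounded-by-abelian-by-bounded. Shumyatsky and Vannacci \cite{SV} proved similar results for the equations $xy=yx$ and $xy=0$ in finite rings.

Larsen and Shalev \cite{LS1} treated arbitrary polynomials over an algebraically closed field, with codimension in place of probability. Their main theorem states that if a non-zero polynomial of degree $d$ in $n$ variables vanishes on a subset of codimension $c$ in $R^n$, then the algebra $R$ satisfies an identity which depends only on $c$, $d$ and $n$. The identity they construct has degree at least $(n+c)^d$. For matrix algebras they prove by a separate argument that the codimension grows quadratically with the size of the matrices, which corresponds to an identity of degree $O_d(\sqrt c)$. The sequel \cite{LS2} gives structural results for residually finite dimensional algebras. The purpose of this paper is to prove the square root bound for all associative algebras.

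We fix an algebraically closed field $k$ of any characteristic. Algebras are associative. They may be infinite dimensional and need not have an identity element; if there is none, polynomials are taken without constant term. Following \cite{LS1}, we call $0\ne Q\in k\langle x_1,\ldots,x_n\rangle$ a \emph{$c$-almost identity} of a $k$-algebra $R$ if there are a decomposition of vector spaces $R^n=V_1\oplus V_2$, with $\dim V_2<\infty$, and a non-empty closed subset $X\subset V_2$ of codimension at most $c$, such that $Q$ vanishes on $V_1\times X$. For finite dimensional $R$ this says that the zero set of $Q$ has codimension at most $c$.

Our identities are built from the standard polynomial
$$S_m(x_1,\ldots,x_m)=\sum_{\sigma}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(m)}$$
and the polynomial of algebraicity
$$h=h_d(y,z)=\sum_{\pi}\sgn(\pi)\,y^{\pi(0)}z\,y^{\pi(1)}z\cdots z\,y^{\pi(d-1)},$$
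where $\pi$ runs over the permutations of $\{0,\ldots,d-1\}$. Put
$$P_{m,d}=S_m(x_1h,\ldots,x_mh).$$
This polynomial has integer coefficients and degree $m\binom{d+1}2$, and it is non-zero over every field.

\begin{thm}
\label{main}
Let $c\ge1$ and $d\ge2$ be integers, and let $R$ be a $k$-algebra with a $c$-almost identity of degree at most $d$, in any number of variables. Then $P_{m,d}$ is an identity of $R$ in each of the following cases:

(i) $m\ge 2^{(d+2)^2}\sqrt c$;

(ii) $m\ge 16cd^3$.
\end{thm}

We begin with three consequences. Let $D(c,d)$ be the least degree of a non-zero polynomial which is an identity of every algebra having a $c$-almost identity of degree at most $d$.

\begin{cor}
\label{sharp}
For all $c\ge1$ and $d\ge 2$,
$$\sqrt{8cd}-3d\le D(c,d)\le \binom{d+1}2\min\Bigl\{\bigl\lceil 2^{(d+2)^2}\sqrt c\,\bigr\rceil,\ 16cd^3\Bigr\}.$$
The lower bound remains true if the identity is allowed to depend on the algebra.
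\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{main}. Let $b\ge0$ be the largest integer with $db(b+1)/2\le c$. Then $(b+3/2)^2>2c/d$, so $2db>\sqrt{8cd}-3d$, and we may assume $b\ge1$. Let $R$ be the algebra of upper triangular matrices of size $db$, divided into blocks of size $b$. If the $i$th diagonal block of $x_i$ is zero for every $i$, then $x_1\cdots x_d=0$. These are $db(b+1)/2$ linear conditions, so $x_1\cdots x_d$ is a $c$-almost identity of $R$. On the other hand, an initial segment of the sequence of $2db-1$ matrix units $e_{11},e_{12},e_{22},e_{23},\ldots$ has non-zero product in just one order. So $R$ has no multilinear identity, and hence no identity, of degree less than $2db$.
\end{proof}

Thus $D(c,d)$ has order exactly $\sqrt c$ for each $d$, and it is bounded by a polynomial in $c$ and $d$ together. We have not determined how the best constant in front of $\sqrt c$ depends on $d$. In particular, we do not know whether $D(c,d)\le d^{O(1)}\sqrt c$.

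The least degree of an identity of $M_s(k)$ is $2s$, by the Amitsur--Levitzki theorem \cite{AL}. The next result therefore extends the quadratic bound \cite[Theorem~3]{LS1} from matrix algebras to all finite dimensional algebras.

\begin{cor}
\label{fibers}
For each $d\ge2$ there is $a>0$ with the following property. Let $R$ be a finite dimensional $k$-algebra, $\delta$ the least degree of an identity of $R$, and $Q$ a non-constant polynomial of degree at most $d$. Then every non-empty fiber of $Q\colon R^n\to R$ has codimension at least $a\delta^2-1$.
\end{cor}

\begin{proof}
If a fiber has codimension $c$, then the leading form of $Q$ is a $c$-almost identity of $R$, by Lemma~\ref{leading}(i) below. Hence $\delta\le D(c+1,d)=O_d(\sqrt{c+1})$.
\end{proof}

Over finite fields we obtain a uniform statement about probabilistic identities.

\begin{cor}
\label{finite}
For each $d\ge2$ there is $C>0$ with the following property. Let $R$ be a finite $\F_q$-algebra, and suppose that a non-zero polynomial $Q$ over $\F_q$ of degree at most $d$ vanishes on a random tuple from $R$ with probability at least $q^{-c}$, where $c\ge1$. Then $R$ satisfies $P_{m,d}$ for all $m\ge C\sqrt c$.
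\end{cor}

\begin{proof}
Multiplying $Q$ by a power of a variable, we may assume $\deg Q=d$. For $n$-tuples $v,v_1,\ldots,v_d$ of variables, the polynomial
$$\widetilde Q(v_1,\ldots,v_d)=\sum_{T\subset\{1,\ldots,d\}}(-1)^{d-|T|}\,Q\Bigl(v+\sum_{j\in T}v_j\Bigr)$$
is independent of $v$ and linear in each $v_j$. It is non-zero, because the coefficient of $v_{1,i_1}\cdots v_{d,i_d}$ is that of $x_{i_1}\cdots x_{i_d}$ in $Q$. By $d$ applications of the Cauchy--Schwarz inequality, all the points $v+\sum_{j\in T}v_j$ lie in a given subset of $R^n$ of density $\epsilon$ with probability at least $\epsilon^{2^d}$. So $\widetilde Q$ vanishes with probability at least $q^{-2^dc}$.

We now use the comparison of geometric and analytic rank (\cite{MZ}; see also \cite{CY}). It says that if a $d$-linear map of finite dimensional $\F_q$-spaces vanishes with probability $q^{-t}$, then its zero set over $\overline{\F}_q$ has codimension at most $C_0t$, where $C_0$ depends only on $d$. Thus $\widetilde Q$ is a $\lceil 2^dC_0c\rceil$-almost identity of $R\otimes\overline{\F}_q$, and Theorem~\ref{main}(i) applies.
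\end{proof}

The triangular matrices used for Corollary~\ref{sharp} show that the square root is optimal here too.

\bigskip

The rest of the paper is devoted to Theorem~\ref{main}. For part (i), we show that the left ideal $Rh$ has a monomial almost identity of codimension $O_d(c)$. We then show that, in the presence of such an identity, the values of a standard polynomial of degree $O_d(\sqrt c)$ generate a nilpotent ideal of bounded index. The square root comes from a version of the Amitsur--Levitzki theorem for bimodules. Part (ii) is proved last.

It is convenient to work with homogeneous polynomial maps $F\colon V\to W$ of positive degree between vector spaces. For such a map put
$$\cd F=\sup_E\ \codim_E\bigl(E\cap F^{-1}(0)\bigr),$$
where $E$ runs over the finite dimensional subspaces of $V$. For multilinear maps of finite dimensional spaces this is the geometric rank of \cite{KMZ}. If $Q$ is homogeneous of positive degree, we write $\cd_RQ$ for the value of $\cd$ on the evaluation map $R^n\to R$.

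\begin{lem}
\label{rules}
(i) The codimension in the definition of $\cd F$ is non-decreasing in $E$.

(ii) If $\alpha$ is linear, then $\cd(F\circ\alpha)\le\cd F$, with equality if $\alpha$ is surjective.

(iii) If $G$ vanishes at the common zeros of $F_1,\ldots,F_r$, then $\cd G\le\sum_i\cd F_i$.

(iv) The number $\cd_RQ$ does not increase when $R$ is replaced by a subalgebra or a quotient.
\end{lem}

\begin{proof}
Every irreducible component of a closed cone contains $0$. So in a finite dimensional space the codimension of an intersection of closed cones is at most the sum of their codimensions. This gives (i) and (iii). Taking inverse images under the surjection $E\to\alpha(E)$ preserves codimension, which gives the inequality in (ii). If $\alpha$ is surjective, a linear section gives the reverse inequality. Finally, (iv) follows from (ii) and (iii).
\end{proof}

\begin{lem}
\label{leading}
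(i) Suppose that $Q$ has degree $d\ge1$ and is constant on a set $V_1\times X$ as in the definition of a $c$-almost identity. Then its leading form $Q_d$ satisfies $\cd_RQ_d\le c$.

(ii) If $Q\ne0$ is homogeneous of positive degree and $\cd_RQ<\infty$, then $R$ is PI.
\end{lem}

\begin{proof}
For (i), it is enough to consider subspaces $E\supset V_2$ with $\dim E>c$. The set $(E\cap V_1)\times X$ has dimension at least $\dim E-c$. Its projective closure meets the hyperplane at infinity in dimension at least $\dim E-c-1$, and $Q_d$ vanishes on the cone over this intersection.

Part (ii) is the qualitative form of \cite[Theorem~1]{LS1}; here is a short proof. Let $c=\cd_RQ$ and $d=\deg Q$. Given $\br_0,\ldots,\br_c\in R^n$, Lemma~\ref{rules}(ii) provides $0\ne\lambda\in k^{c+1}$ with $Q(\sum_j\lambda_j\br_j)=0$. This is a non-trivial linear relation among the words $w_1,\ldots,w_N$ of length $d$ in the $n(c+1)$ entries of the $\br_j$. So $S_N(w_1,\ldots,w_N)$ is an identity of $R$. It is non-zero, because the $w_i$ are distinct words of equal length.
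\end{proof}

The following formula in the free algebra is used for both parts of Theorem~\ref{main}. Its proof combines the commutative variables of Formanek \cite{Fo} with an extraction of a pure tensor in the manner of Martindale \cite{M}. The first of these steps is close to the argument, which as far as we know goes back to Bergman, that PI rings satisfy an identity of algebraicity.

Given $Q$, call an expression \emph{elementary} if it has the form $a\,Q(\ell_1,\ldots,\ell_n)\,b$, where $a,b\in k\langle y,z\rangle$ and each $\ell_i$ is a sum of terms $a'x_jb'$ with $a',b'\in k\langle y,z\rangle$ and $1\le j\le d$.

\begin{prop}
\label{separate}
Let $Q\ne0$ be homogeneous of degree $d\ge2$, and let $h=h_d(y,z)$. Then $hx_1hx_2\cdots hx_dh$ is a sum of at most $2^{2d^2}$ elementary expressions.
\end{prop}

\begin{proof}
After scaling, some monomial $x_{i_1}\cdots x_{i_d}$ has coefficient $1$ in $Q$. For $T\subset\{1,\ldots,d\}$, let $Q_T$ be obtained by replacing the $i$th variable of $Q$ by the sum of those $x_j$ with $j\in T$ and $i_j=i$. Then
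$$f=\sum_T(-1)^{d-|T|}Q_T$$
is multilinear in $x_1,\ldots,x_d$, and $x_1\cdots x_d$ has coefficient $1$ in $f$.

Let $\lambda_i$ and $\rho_i$ be the substitutions $x_i\mapsto yx_i$ and $x_i\mapsto x_iy$. They are commuting linear operators on the polynomials in $y,x_1,\ldots,x_d$ which are multilinear in the $x_i$. Put
$$g=\prod_{i<j}(\lambda_i-\rho_j)\,f.$$
This is a sum of $2^{d+d(d-1)/2}$ elementary expressions. Each monomial of $f$ other than $x_1\cdots x_d$ contains a subword $x_jx_i$ with $i<j$, and is therefore killed by $\lambda_i-\rho_j$. Hence
$$g=\sum_a\theta_a\,y^{a_0}x_1y^{a_1}\cdots x_dy^{a_d},
\qquad\text{where}\qquad
\sum_a\theta_a\,u_0^{a_0}\cdots u_d^{a_d}=\prod_{1\le i<j\le d}(u_{i-1}-u_j)$$
in commuting variables $u_0,\ldots,u_d$. The product is non-zero and has degree at most $d-1$ in each variable. Fix $e=(e_0,\ldots,e_d)$ with $\theta_e\ne0$.

For $0\le i\le d$, let $E_i(w)$ be obtained by replacing the factor $y^{e_i}$ by $w$ in each term of the sum defining $h$. Then $E_i(y^{e_i})=h$, and by alternation $E_i(y^a)=0$ for every other $a\in\{0,\ldots,d-1\}$. Grouping the terms according to the set of exponents which occur to the left of $w$, as in the Laplace expansion, we can write
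$$E_i(w)=\sum_{t=1}^{2^{d-1}}p_{i,t}\,w\,q_{i,t},\qquad p_{i,t},q_{i,t}\in k\langle y,z\rangle.$$
It follows that
\begin{multline*}
\sum_{t_0,\ldots,t_d}p_{0,t_0}\,g(q_{0,t_0}x_1p_{1,t_1},\ldots,q_{d-1,t_{d-1}}x_dp_{d,t_d})\,q_{d,t_d}\\
=\sum_a\theta_aE_0(y^{a_0})x_1E_1(y^{a_1})\cdots x_dE_d(y^{a_d})
=\theta_e\,hx_1h\cdots x_dh.
\end{multline*}
The left side is a sum of $2^{d+d(d-1)/2+(d-1)(d+1)}\le2^{2d^2}$ elementary expressions.
\end{proof}

This will reduce Theorem~\ref{main}(i) to the case of a monomial, which is the following.

\begin{prop}
\label{monomial}
Suppose that $\cd_R(x_1\cdots x_e)\le c$, and let $s$ be a positive integer with $s^2\ge2^e(c+e)$. Then $R$ satisfies $S_m$ for all $m\ge4^{e+1}s$.
\end{prop}

The proof needs four lemmas. We use Rosset's description of the standard polynomial \cite{R}. Let $\Lambda$ be the exterior algebra on $\varepsilon_1,\ldots,\varepsilon_m$. For elements $r_1,\ldots,r_m$ of an algebra,
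\begin{equation}
\label{rosset}
X=\sum_i r_i\otimes\varepsilon_i\qquad\text{satisfies}\qquad X^m=S_m(r_1,\ldots,r_m)\otimes\varepsilon_1\cdots\varepsilon_m.
\end{equation}
More generally, the coefficients of $X^j$ are values of $S_j$. If the $r_i$ are $l\times l$ matrices over $k$, then $X^2$ has commuting entries and
\begin{equation}
\label{charpoly}
\det(t-X^2)=t^l.
\end{equation}
Indeed, it suffices to check this when the entries of $X$ are the generators of an exterior algebra over $\Z$. That ring is torsion-free, and the positive powers of $X^2$ have trace zero, so Newton's formulas apply.

\begin{lem}
\label{algebraic}
Let $V$ be a finite dimensional vector space and $A\subset\End_k(V)$ a unital subalgebra. If every element of $A$ has minimal polynomial of degree at most $s$, then $A$ satisfies $S_{2s}$.
\end{lem}

\begin{proof}
Let $\xi=\sum_j\xi_ja_j$, where the $a_j$ form a basis of $A$ and the $\xi_j$ are commuting indeterminates. Let $K$ be the field of rational functions in the $\xi_j$. The powers $1,\xi,\ldots,\xi^s$ are linearly dependent over $K$, since the relevant minors vanish at all $k$-points. So the minimal polynomial $\mu$ of $\xi$ over $K$ has degree at most $s$.

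Let $\phi_i\colon A\to M_{l_i}(k)$ be the representations on the composition factors of $V$. They are surjective by Burnside's theorem. Thus $\phi_i(\xi)$ is a generic matrix, and its characteristic polynomial $\chi_i$ is irreducible over $K$. As $\mu$ divides $\prod_i\chi_i$, it is the product of some of the $\chi_i$.

The equation $\mu(\xi)=0$ is therefore polynomial in the $\xi_j$, and we may specialize the $\xi_j$ to even elements of $\Lambda$. Do this so that $\xi$ becomes $X^2$, where $X\in A\otimes\Lambda$ is as in \eqref{rosset}. By \eqref{charpoly}, each $\chi_i$ becomes $t^{l_i}$. Hence $X^{2\deg\mu}=0$, and so $X^{2s}=0$.
\end{proof}

In the next three lemmas, $R$ is a finite dimensional unital algebra, and modules are unital and finite dimensional. We fix $s\ge1$ and let $I$ be the ideal generated by the values of $S_{2s}$ on $R$.

\begin{lem}
\label{bimodule}
If $M$ is an $R$-bimodule with $\dim M\le s^2$, then $IMI=0$.
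\end{lem}

\begin{proof}
Let $a\in R$, and regard $M$ as a $k[t]$-module with $t$ acting as left multiplication by $a$. Write $M=\bigoplus_{i\ge1}k[t]/(p_i)$, where the $p_i$ are monic, $p_{i+1}\mid p_i$, and $p_i=1$ for large $i$. Put $p=p_{s+1}$. Then $\deg p\le s^2/(s+1)<s$, and $p(a)M$ is generated over $k[t]$ by $s$ elements. So $\End_{k[t]}(p(a)M)$ is a quotient of a subalgebra of $M_s(k[t])$. This algebra and its opposite satisfy $S_{2s}$ by \cite{AL}. Since $R$ acts on $p(a)M$ from the right by $k[t]$-endomorphisms, we get $p(a)MI=0$.

This holds for every $a$, with $p$ depending on $a$. So Lemma~\ref{algebraic} applies to the image of $R$ acting on $MI$ from the left, and gives $IMI=0$.
\end{proof}

The hypothesis of Proposition~\ref{monomial} will give us small right modules, and we have to pass from these to small bimodules. A \emph{$b$-series} in a right module $M$ is a chain of submodules
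$$M=M_0\supseteq M_1\supseteq\cdots\supseteq M_{2b+1}
\qquad\text{with}\qquad M_{2j-1}I\subseteq M_{2j}\quad(1\le j\le b).$$
Its \emph{cost} is $\sum_{j=0}^b\dim M_{2j}/M_{2j+1}$. In other words, $b$ of the factors are killed by $I$, and only the remaining ones are counted. Let $\gamma_b(M)$ be the least cost of a $b$-series with $M_{2b+1}=0$. For a submodule $M'\subseteq M$, joining two series and merging the two steps at the junction gives
\begin{equation}
\label{join}
\gamma_{b+b'}(M)\le\gamma_b(M/M')+\gamma_{b'}(M').
\end{equation}
The series with $M_1=M'$ and $M_{2j}=M_{2j+1}=M'I^j$ for $1\le j\le b$ shows that
\begin{equation}
\label{killed}
\gamma_b(M)\le\dim M/M'\qquad\text{if } M'I^b=0.
\end{equation}

The next proof uses the uniqueness argument familiar from Harder--Narasimhan filtrations.

\begin{lem}
\label{lattice}
Let $M$ be a right module, $U\subseteq M$ a subspace, and $K\subseteq R$ a right ideal with $UK=0$. Suppose that
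$$g:=\dim M/U+\gamma_b(R/K)\le s^2.$$
Then the submodule $\{v\in M\mid vI^{3b+2}=0\}$ has codimension at most $g$.
\end{lem}

\begin{proof}
Consider all pairs $(W,K_\bullet)$, where $W\subseteq M$ is a subspace, $K_\bullet$ is a $b$-series in the right module $R$, and $WK_{2b+1}=0$. Define the weight of such a pair to be $\dim M/W$ plus the cost of $K_\bullet$, that is,
$$\dim M-\dim W+\sum_{j=0}^{2b+1}(-1)^j\dim K_j.$$
By hypothesis, there is a pair of weight $g$.

If $(W,K_\bullet)$ and $(W',K'_\bullet)$ are such pairs, then so are
$$(W\cap W',\,K_\bullet+K'_\bullet)\qquad\text{and}\qquad(W+W',\,K_\bullet\cap K'_\bullet),$$
and the sum of the two weights is unchanged. So if the first two pairs have minimal weight, the last two do as well. Among the pairs of minimal weight, choose $(W,K_\bullet)$ with $\sum_j\dim K_j$ as large as possible. Then $K'_j\subseteq K_j$ for all $j$ and every pair $(W',K'_\bullet)$ of minimal weight.

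For a unit $u\in R$, the pair $(Wu^{-1},uK_\bullet)$ also has minimal weight, so $uK_j\subseteq K_j$. The units span $R$, since $R$ is finite dimensional and $k$ is infinite. Hence every $K_j$ is a two-sided ideal.

Each $K_{2j}/K_{2j+1}$ is now a bimodule of dimension at most $g\le s^2$, so $IK_{2j}I\subseteq K_{2j+1}$ by Lemma~\ref{bimodule}. Together with $K_0=R$ and $K_{2j-1}I\subseteq K_{2j}$, this gives $I^{3j+2}\subseteq K_{2j+1}$ by induction on $j$. Thus $WI^{3b+2}=0$, while $\dim M/W\le g$.
\end{proof}

The following lemma is a form of the tangent space argument of Flanders \cite{Fl}. Related arguments are used for tensors in \cite{CM}.

\begin{lem}
\label{tangent}
Let $W$ be an irreducible closed subvariety of codimension at most $c$ in a right module $M$. Let $v\in W$ be a point at which $\dim vR$ attains its maximum on $W$. If $c+\gamma_b(vR)\le s^2$, then
$$\gamma_{4b+2}(M)\le c+2\gamma_b(vR).$$
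\end{lem}

\begin{proof}
For $w\in M$, let $\phi_w\colon R\to M$ be the map $r\mapsto wr$. Put $K=\ker\phi_v$ and $l=\dim vR$. Choose bases in which the matrix of $\phi_v$ has an $l\times l$ identity block in its upper left corner and zeros elsewhere. The minors of $\phi_w$ of size $l+1$ vanish for $w\in W$, so their differentials at $v$ vanish on the Zariski tangent space $T=T_vW$. For a minor containing the identity block, the differential in the direction $w$ is the corresponding entry of the lower right block of $\phi_w$. It follows that $TK\subseteq vR$.

The image of $T$ in $M/vR$ has codimension at most $c$ and is killed by $K$, and $R/K\cong vR$. Lemma~\ref{lattice} and \eqref{killed} give
$$\gamma_{3b+2}(M/vR)\le c+\gamma_b(vR).$$
Now apply \eqref{join}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{monomial}]
By Lemma~\ref{leading}(ii), $R$ is PI. It is also algebraic. For if $a\in R$ were transcendental, the map $x\mapsto x^e$ would vanish only at $0$ on the infinite dimensional space $ak[a]$, contrary to Lemma~\ref{rules}(ii). By Kaplansky's theorem \cite{K}, a finitely generated algebraic PI algebra is finite dimensional. So by Lemma~\ref{rules}(iv) we may assume that $R$ is finite dimensional. After adjoining an identity element, we may assume that $R$ is unital and that the zero set of $x_1\cdots x_e$ has codimension at most $c'=c+e$.

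Define $b_0=0$ and $b_j=4b_{j-1}+2$, so that $3b_j+2=2\cdot4^j$. We claim the following for $0\le j\le e$. If $u\in R$ and the set
$$\{(x_1,\ldots,x_j)\in R^j\mid ux_1\cdots x_j=0\}$$
is non-empty of codimension at most $c'$, then
\begin{equation}
\label{claim}
\gamma_{b_j}(uR)\le(2^j-1)c'.
\end{equation}

For $j=0$ the hypothesis says that $u=0$. Let $j\ge1$ and $M=uR$. As $x_1\mapsto ux_1$ maps $R$ onto $M$, the set
$$\{(v,x_2,\ldots,x_j)\in M\times R^{j-1}\mid vx_2\cdots x_j=0\}$$
has an irreducible component $Y$ of codimension at most $c'$. Let $W$ be the closure of the projection of $Y$ to $M$. Then $W$ has codimension at most $c'$. For $v$ in a dense open subset of $W$, the fiber of $Y$ over $v$ is non-empty of dimension $\dim Y-\dim W$, and so has codimension at most $c'$ in $R^{j-1}$. Choose such a $v$ at which $\dim vR$ attains its maximum on $W$; this is a further non-empty open condition. By induction, $\gamma_{b_{j-1}}(vR)\le(2^{j-1}-1)c'$. Since $2^{j-1}c'\le s^2$, Lemma~\ref{tangent} applies and gives \eqref{claim}.

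Taking $j=e$ and $u=1$, we obtain $\gamma_{b_e}(R)\le s^2$. Apply Lemma~\ref{lattice} with $K=0$ and with $U=M$ a free module of rank $s^2+1$. The submodule killed by $I^{2\cdot4^e}$ has codimension at most $s^2$. That codimension is a multiple of $s^2+1$, so it is zero. Hence $I^{2\cdot4^e}=0$. In \eqref{rosset} we have $X^{2s}\in I\otimes\Lambda$, and therefore $X^m=0$ for $m\ge4^{e+1}s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Multiply the almost identity by a power of a variable to make its degree equal to $d$, and take the leading form. By Lemma~\ref{leading}(i), we obtain a homogeneous polynomial $Q\ne0$ of degree $d$ with $\cd_RQ\le c$.

Fix $y,z\in R$ and put $h=h_d(y,z)$. By Lemma~\ref{rules}, each elementary expression defines a map $R^d\to R$ with $\cd\le c$. By Proposition~\ref{separate} and Lemma~\ref{rules}, the map
$$(x_0,\ldots,x_d)\mapsto x_0\cdot hx_1h\cdots x_dh=(x_0h)(x_1h)\cdots(x_dh)$$
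has $\cd\le2^{2d^2}c$. As $x\mapsto xh$ maps $R$ onto the subalgebra $B=Rh$, we get
$$\cd_B(x_0x_1\cdots x_d)\le2^{2d^2}c.$$
Apply Proposition~\ref{monomial} to $B$, with $e=d+1$ and $s=\lceil2^{d^2+d/2+1}\sqrt c\,\rceil$. This choice is allowed because $d+1\le2^{2d^2}c$. For $d\ge2$,
$$4^{d+2}s\le2^{d^2+5d/2+6}\sqrt c\le2^{(d+2)^2}\sqrt c\le m.$$
So $S_m$ vanishes on $Rh$. Since $y$ and $z$ were arbitrary, $P_{m,d}$ vanishes on $R$.
\end{proof}

\bigskip

For part (ii) we use Proposition~\ref{separate} in a way which does not depend on the number of summands. As before, let $Q\ne0$ be homogeneous of degree $d\ge2$ with $\cd_RQ\le c$. Let $H$ be the ideal of $R$ generated by a value $h=h_d(y,z)$. For an ideal $A$ of $R$, let $Q(A)$ be the ideal of $R$ generated by the values of $Q$ on tuples from $A$. Proposition~\ref{separate} gives
\begin{equation}
\label{ideals}
(HA)^dH\subseteq Q(A).
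\end{equation}
Put $L=4cd^2$.

\begin{lem}
\label{nilpotent}
If $N$ is a nilpotent ideal of $R$ contained in $H$, then $N^L=0$.
\end{lem}

\begin{proof}
Suppose that $N^L\ne0$. For $0\le t\le c$, put $j_t=1+t(d+2)$ and $l_t=dj_t+d+1$. Then $l_t\le cd(d+2)+2d+1\le L$, so nilpotence gives $N^{l_t}\ne N^{l_t+1}$. By \eqref{ideals}, $N^{l_t}\subseteq Q(N^{j_t})$. Hence there is a tuple $\br_t$ with entries in $N^{j_t}$ such that $Q(\br_t)\notin N^{l_t+1}$.

Let $0\ne\lambda\in k^{c+1}$, and let $\lambda_t$ be its first non-zero coordinate. In the expansion of $Q(\sum_i\lambda_i\br_i)$, a term involving some $\br_i$ with $i>t$ lies in $N^{dj_t+d+2}=N^{l_t+1}$. Thus
$$Q\Bigl(\sum_i\lambda_i\br_i\Bigr)\equiv\lambda_t^d\,Q(\br_t)\not\equiv0\pmod{N^{l_t+1}}.$$
This gives $\cd_RQ\ge c+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We may assume that $R$ is finitely generated, and it suffices to prove that $H$ satisfies $S_m$. By Lemma~\ref{leading}(ii), $R$ is PI. For a finitely generated PI algebra over $k$, the Jacobson radical $J$ is nilpotent (the Razmyslov--Kemer--Braun theorem \cite{B}), and every primitive quotient is a matrix algebra over $k$ \cite{AP}.

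If $h$ has non-zero image in a primitive quotient, then by \eqref{ideals} $Q$ is not an identity of that quotient. The product of any $q$ distinct such quotients is a quotient of $R$, on which the zero set of $Q$ has codimension at least $q$. So there are at most $c$ of them, say $M_{s_1}(k),\ldots,M_{s_q}(k)$. All other primitive ideals contain $H$. With $N=H\cap J$, it follows that $H/N\cong\prod_iM_{s_i}(k)$. By Lemma~\ref{nilpotent}, $N^L=0$.

Adjoin an identity element to $H$ and lift matrix units modulo the nilpotent ideal $N$. We obtain
$$k\oplus H=A_0\oplus A_1\oplus\cdots\oplus A_q\oplus N,$$
where the $A_i\cong M_{s_i}(k)$ are mutually orthogonal subalgebras whose identity elements sum to $1$, $s_0=1$, and $A_i\subseteq H$ for $i\ge1$. We claim that
\begin{equation}
\label{chain}
A_{i_0}NA_{i_1}N\cdots NA_{i_t}\ne0\qquad\text{implies}\qquad\sum_{j=0}^ts_{i_j}<2dL.
\end{equation}
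Put $a_i=\lfloor s_i/d\rfloor$, so that $s_i<d(a_i+1)$. Since $t+1\le L$, it suffices to show that $\sum_ja_{i_j}\le L$. We may assume that this sum is at least $2$.

For each $i$ with $a_i\ge1$, identify the upper left corner of $A_i$ of size $da_i$ with $M_d(k)\otimes M_{a_i}(k)$. Let $E$ be the sum of the identity elements of these corners, and let $\Delta\cong M_d(k)$ be embedded diagonally in their first tensor factors. Let $U_i$ be the tensor product of $M_d(k)$ with the strictly upper triangular matrices in $M_{a_i}(k)$. Then
$$N'=ENE+\sum_iU_i$$
is a nilpotent ideal of the subalgebra $R'=\Delta+N'$ of $R$, and $E\in\Delta$ is the identity element of $R'$.

The polynomial $h_d$ has a non-zero value on $M_d(k)$. Indeed, if $y'$ is diagonal with distinct entries and $z'=e_{12}+\cdots+e_{d-1,d}$, then $h_d(y',z')$ is a Vandermonde determinant times $e_{1d}$. This value, taken in $\Delta$, generates $R'$ as an ideal. So Lemma~\ref{nilpotent}, applied to $R'$, gives $(N')^L=0$.

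For $a_i\ge2$, choose a non-zero product $u_i$ of $a_i-1$ elements of $U_i$. For $a_i=1$, let $u_i$ be the identity element of the corner. In both cases $A_i=A_iu_iA_i$ and $u_i=Eu_iE$. Substitute $A_iu_iA_i$ for each factor $A_i$ with $a_i\ge1$ in the non-zero product in \eqref{chain}, and discard everything before the first $u_i$ and after the last. We find a non-zero product in which the elements $u_{i_j}$ alternate with elements of $ENE$. It is a product of $\sum_ja_{i_j}-1$ elements of $N'$. Hence $\sum_ja_{i_j}\le L$, which proves \eqref{chain}.

Finally, let $r_1,\ldots,r_m\in H$. Write the element $X$ of \eqref{rosset} as $X_0+\cdots+X_q+Y$, where $X_i$ has coefficients in $A_i$ and $Y$ has coefficients in $N$. Then $X^m$ is a sum of terms
$$X_{i_0}^{b_0}\,Y\,X_{i_1}^{b_1}\,Y\cdots Y\,X_{i_t}^{b_t},\qquad t+b_0+\cdots+b_t=m,$$
where $X_i^0$ denotes the identity element of $A_i$. In a non-zero term, $b_j\le2s_{i_j}-1$ for all $j$, by \cite{AL}. By \eqref{chain}, this forces
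$$m<2\sum_js_{i_j}<4dL=16cd^3.$$
So $X^m=0$ for $m\ge16cd^3$. As each $x_ih$ lies in $H$, it follows that $P_{m,d}$ vanishes on $R$.
\end{proof}

\end{document}
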